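\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\bw}{{\bar w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{On minimal graphs with a common area form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangians, minimal graphs, conservation laws, harmonic maps}
\subjclass{53A10, 58E20}

\begin{abstract}
Bryant found all the functions on a plane domain that are the area density of
two minimal graphs not related by a vertical translation or reflection. This
note gives a short proof of his classification, including the existence, the
number, and the global description of the graphs. The third order compatibility
calculation of the original proof is replaced by the observation that a certain
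holomorphic function takes only imaginary values. A brief second section
reproves his extension theorem for harmonic maps of constant energy density
between spheres.
\end{abstract}

\maketitle

\section{Introduction}

Prescribing the value of a first order Lagrangian along one of its own extremals
adds a first order equation to a second order one, and the two are usually
incompatible. In \cite{Br2}, Bryant asked for which prescribed values they have
several essentially different solutions. The basic case, proposed to him by
Calabi, is the area of a graph, where the added equation is
\[
\sqrt{1+u_x^2+u_y^2}=F(x,y).
\]
Theorem~1 of \cite{Br2} lists four families of such $F$, together with their
minimal graphs. The main purpose of this note is to prove that theorem more
simply.

Bryant's argument, the only earlier one that I know, solves for the direction of
$\nabla u$ by radicals in the 2-jet of $F$ and substitutes both roots back into
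the equations. This gives four third order equations, which are not printed in
their original form. They become manageable in the variable
$C=(F^2+1)/(F^2-1)$, and are then found to be involutive and to have first
integrals. The surfaces of the third and fourth families are identified
separately, by an omitted calculation and by a monodromy analysis.

In \S1, I write the minimal surface equation as one complex conservation law.
The difference of two solutions is then holomorphic, and their average defines a
second complex structure on the domain. For that structure, one explicit function
is both holomorphic and purely imaginary. Its constancy gives at once the linear
equation $C_{ww}=\kappa C$, where $w=x+iy$, and a formula for the two solutions.
The same formula yields the Weierstrass data of the last two families together.
It also shows that two details of the published description of the fourth family
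need correction (\S1.6).

Several ingredients are borrowed. The variable $C$, the linear equation that it
satisfies, and the normal forms of its solutions are Bryant's, though all are
derived afresh here. The conservation law is classical: it says that
$(\delta_{ij}+u_iu_j)/F$ is a Hessian, as in the proof of Bernstein's theorem in
\cite{N}. Subtracting two solutions to get a holomorphic quadratic differential
is the usual first step in Bonnet's problem; see \cite{LT}. What I believe to be
new is the use of the second complex structure in \S1.2, and the resulting
treatment of the surfaces.

The other complete result of \cite{Br2} is its Theorem~3, on harmonic maps
between spheres. It is proved in \S2 without the tensor identities of the
original. The partial result on isosystolic metrics, Theorem~2 of \cite{Br2}, is
not considered here.

\section{Two minimal graphs with one area function}

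Let $\cD\subset\R^2$ be a connected open set. By a \emph{solution for $F$} I
mean a $C^2$ function $u$ on $\cD$ that satisfies
\begin{equation}\label{mse}
\operatorname{div}\bigl(\nabla u/F\bigr)=0,\qquad F=\sqrt{1+|\nabla u|^2}.
\end{equation}
Two solutions $u$ and $v$ are \emph{equivalent} if $v=\pm u+\text{const}$.
Translations, rotations, and dilations of the plane preserve the problem,
provided that a dilation is applied to the height as well.

\begin{theorem}[Bryant]
If $F$ has two inequivalent solutions on $\cD$, then a translation, rotation, and
dilation make $F$ the restriction of one of the functions below. Each of these
functions does occur, and its solutions are, up to equivalence, exactly those
described.
\begin{enumerate}
\item A constant $c>1$. The solutions are the planes
\[
z=\sqrt{c^2-1}\,(x\cos\psi+y\sin\psi),\qquad \psi\in\R/\pi\mathbb Z.
\]
\item The function $\coth x$ on $x>0$. The solutions are the halves, over $x>0$,
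of the Scherk surfaces
\[
\sinh x\,\sinh z=\cos(y+\psi),\qquad \psi\in\R/\pi\mathbb Z.
\]
\item For $0<\phi<\pi/2$, the function
\[
F_\phi=\sqrt{\frac{x^2+y^2+\cos^2\phi}{x^2+y^2-\sin^2\phi}}
\quad\text{on}\quad \cD_\phi=\{x^2+y^2>\sin^2\phi\}.
\]
There are two solutions. They are the two sheets of the helicatenoid at angle
$\phi$ in the associate family from the helicoid to the catenoid.
\item For $|a-c|<1<a+c$, the function
\[
F_{a,c}=\sqrt{\frac{a\cosh x+c\cos y+1}{a\cosh x+c\cos y-1}}
\quad\text{on}\quad \cD_{a,c}=\{a\cosh x+c\cos y>1\}.
\]
There are two solutions. They are the two sheets of one complete immersed
minimal surface, which is invariant under translation by $(0,4\pi,0)$ and by a
nonzero vertical vector.
\end{enumerate}
In the last two cases there are exactly two solutions, up to equivalence, on every
simply connected subdomain. On the full domain they are multi-valued.
\end{theorem}

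The proof occupies \S\S1.1--1.5. It quotes two classical facts, both found in
\cite{O}: solutions of \eqref{mse} are real-analytic, and minimal surfaces have
the Weierstrass representation recalled in \S1.5.

\subsection{Reduction to a conservation law}
If $F\equiv1$, all solutions are constant and hence equivalent. So there is a
disc $U\subset\cD$ on which $F>1$. By analyticity, solutions that are equivalent
on $U$ are equivalent on $\cD$. I work on $U$ until the end of \S1.4.

Put $w=x+iy$, and let the subscripts $w$ and $\bw$ denote the usual complex
partial derivatives. Define $M>0$ by $F=\coth(M/2)$, and set
\[
C=\cosh M=\frac{F^2+1}{F^2-1},\qquad S=\sinh M=\frac{2F}{F^2-1},\qquad A=\frac CS .
\]
Thus $dS=AS\,dM$, $dA=-dM/S^2$, and $A^2-1=1/S^2$.

\begin{lemma}
The formula $B=2u_w^2/F$ gives a bijection between equivalence classes of
solutions for $F$ on $U$ and smooth complex functions $B$ satisfying
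\begin{equation}\label{law}
B_\bw=A_w,\qquad |B|=1/S.
\end{equation}
\end{lemma}

\begin{proof}
A function $B$ with $|B|=1/S$ can be written as $2p^2/F$, where
$1+4|p|^2=F^2$. The function $p$ has no zeros and is unique up to one overall
sign. From $A=F-2p\bar p/F$ and $FF_w=2(p\bar p)_w$ one gets
$A_w=2p\,(\bar p)_w/F-2p\,(\bar p/F)_w$. Therefore
\[
B_\bw-A_w=4p\Bigl(\Re\,(p/F)_\bw+\frac iF\,\Im\,p_\bw\Bigr).
\]
The imaginary part of the bracket vanishes exactly when $p=u_w$ for a real
function $u$. The real part is then $\frac14\operatorname{div}(\nabla u/F)$.
\end{proof}

\subsection{The compatibility condition}
Introduce the following expressions in $F$:
\[
\nu=M_{ww}/A,\qquad H=S^2\bar\nu,\qquad R=S^2M_{w\bw},\qquad \Pi=|H|^2/S^2-R^2 .
\]
Differentiating $C=\cosh M$ twice gives
\begin{equation}\label{Cww}
C_{ww}=(\nu+M_w^2)\,C .
\end{equation}

\begin{proposition}
Suppose that \eqref{law} has two distinct solutions. Then they differ at every
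point, and $C_{ww}=\kappa C$ for a complex constant $\kappa$. Moreover, either $M$
is an affine function of $x$ and $y$, or $\Pi$ is a positive constant and the two
solutions are
\begin{equation}\label{Bpm}
B_\pm=\frac{R\pm i\sqrt\Pi}{H}.
\end{equation}
Conversely, if $C_{ww}=\kappa C$ for a constant $\kappa$ and $\Pi$ is a positive
constant, then both functions \eqref{Bpm} solve \eqref{law}.
\end{proposition}

\begin{proof}
Write the two solutions as $B_1=E+J$ and $B_2=E-J$. By \eqref{law},
\[
J_\bw=0,\qquad E_\bw=A_w,\qquad \Re(E\bar J)=0,\qquad |E|\le 1/S<A .
\]
Since $1/B_j=S^2\bar B_j$, there are two expressions for the function
\[
Y=S^2\bar J=-\frac{J}{B_1B_2}.
\]
Differentiate the first with respect to $w$ and the second with respect to $\bw$:
\[
Y_w=2AM_w\,Y,\qquad
Y_\bw=-A_w\Bigl(\frac1{B_1}+\frac1{B_2}\Bigr)Y=2\bar EM_w\,Y .
\]
In other words,
\begin{equation}\label{dY}
dY=2M_wY\,\sigma,\qquad\text{where}\quad \sigma=A\,dw+\bar E\,d\bw .
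\end{equation}
This is a linear homogeneous equation along any path, and $Y\not\equiv0$. So $Y$
has no zeros, that is, $B_1$ and $B_2$ differ everywhere.

The form $\sigma$ is closed because $E_\bw=A_w$, and $\sigma\wedge\bar\sigma\ne0$
because $|E|<A$. Hence locally $\sigma=dt$ for a new complex coordinate $t$. By
\eqref{dY}, $Y$ is a holomorphic function of $t$. So then are
$M_w=Y'/(2Y)$ and its derivative with respect to $t$. That derivative is $\nu$, as
one sees by comparing coefficients of $dw$. Thus
\begin{equation}\label{dM}
d(M_w)=\nu\,\sigma,\qquad\text{and in particular}\quad M_{w\bw}=\nu\bar E .
\end{equation}

Now $\nu\bar E$ is real and $E\bar J$ is imaginary. Wherever $E\neq0$, it follows
that $\nu Y=S^2\nu\bar J$ is imaginary. Since it is also holomorphic in $t$, it is
locally constant there, and by analyticity
\[
\nu Y=-i\rho\quad\text{on $U$, for a real constant $\rho$.}
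\]
If instead $E\equiv0$, then $A$ is constant, $\nu\equiv0$, and the same holds
with $\rho=0$. Using \eqref{dY} and \eqref{dM},
\[
d\nu=-\nu\,dY/Y=-2M_w\,\nu\,\sigma=-d(M_w^2).
\]
So $\kappa=\nu+M_w^2$ is constant, and \eqref{Cww} becomes $C_{ww}=\kappa C$.

If $\rho=0$, then $\nu\equiv0$, and $M$ is affine by \eqref{dM}. Otherwise,
\[
(E\pm J)H=S^2\bar\nu E\pm\overline{\nu Y}=R\pm i\rho .
\]
Taking absolute values gives $\Pi=\rho^2>0$, and \eqref{Bpm} follows.

For the converse, \eqref{Cww} gives $\nu=\kappa-M_w^2$. Hence
\begin{equation}\label{H}
H=\bar\kappa\,(C^2-1)-C_\bw^2 ,
\end{equation}
so that $H_\bw=0$. Also $(\bar\nu)_w=-2M_\bw M_{w\bw}$ and
$M_{\bw\bw}=A\bar\nu$, so that
\[
R_\bw=S^2\bigl(2AM_\bw M_{w\bw}+(A\bar\nu)_w\bigr)=S^2A_w\bar\nu=A_wH .
\]
Finally, $|H|^2=S^2(R^2+\Pi)>0$. These three facts show that $B_\pm$ satisfy
\eqref{law}.
\end{proof}

\subsection{The affine cases}
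By the Proposition, a solution of \eqref{law} is determined by its value at one
point, and hence by the line spanned there by $\nabla u$. It is therefore enough
to exhibit a family of solutions in which every line occurs once.

\subsubsection{Planes}
If $M$ is constant, so is $F$, and the planes in case (1) form such a family.

\subsubsection{Scherk's graphs}
If $M$ is affine and not constant, normalize it to be $2x$, so that $F=\coth x$.
The function $u=\sinh^{-1}\bigl(\cos(y+\psi)/\sinh x\bigr)$ has
\[
2u_w=-\frac{\overline{\cosh(w+i\psi)}}{|\cosh(w+i\psi)|\,\sinh x},
\qquad\text{and so}\qquad B=\coth 2x-\tanh(w+i\psi).
\]
These formulae show that \eqref{law} holds. They also show that, at a fixed point,
the line spanned by $\nabla u$ takes each position once as $\psi$ runs through
$\R/\pi\mathbb Z$. This is case (2).

\subsection{The remaining densities}
When $M$ is not affine, any two distinct solutions of \eqref{law} form the pair
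\eqref{Bpm}, so there is no third. It remains to find the real solutions of
$C_{ww}=\kappa C$ for which $\Pi$ is a positive constant. Substituting \eqref{H}
and $R=SC_{w\bw}-A|C_w|^2$ into the definition of $\Pi$ gives
\begin{equation}\label{Pi}
\Pi=|\kappa|^2(C^2-1)-2\Re\bigl(\bar\kappa\,C_w^2\bigr)+C_{w\bw}^2-k^2,
\qquad k=CC_{w\bw}-|C_w|^2 .
\end{equation}
After a rotation and a dilation, $\kappa$ is $0$ or $\frac14$.

Suppose that $\kappa=0$. Then $C$ is $b|w|^2$ plus an affine function, where $b$
is a real constant. If $b=0$, then $\Pi=-k^2\le0$. So $b\ne0$, and after a
translation $C=b|w|^2+d$. Now $k=bd$ and $\Pi=b^2(1-d^2)$. Thus $\Pi>0$ means
that $d=\cos2\phi$ with $0<\phi<\pi/2$, and $C>1$ then forces $b>0$. A dilation
makes $b=2$, which gives $F=F_\phi$.

Suppose that $\kappa=\frac14$, so that $C_{xy}=0$ and $C_{xx}-C_{yy}=C$. Then
$C=f(x)+h(y)$, where $f''-f=h''+h$ is a constant. Moving a constant between $f$
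and $h$ makes it zero. The quantities $s=f^2-f'^2$ and $c^2=h^2+h'^2$, with
$c\ge0$, are now constant. One has $4C_{w\bw}=f-h$ and $4k=s-c^2$, and \eqref{Pi}
becomes
\[
16\,\Pi=2s+2c^2-1-(s-c^2)^2=4s-(s-c^2+1)^2 .
\]
Positivity requires $s=a^2$ with $a>0$, and then
\[
16\,\Pi=\bigl(1-(a-c)^2\bigr)\bigl((a+c)^2-1\bigr).
\]
This is positive exactly when $|a-c|<1<a+c$. After a translation,
$C=\pm a\cosh x+c\cos y$. The lower sign would give $C\le c-a<1$, so $F=F_{a,c}$.

In all four cases $C$ extends analytically to $\R^2$. The identity
$(C-1)|\nabla u|^2=2$ therefore passes from $U$ to $\cD$. So $\cD$ lies in a
component of $\{C>1\}$, and $F$ has the stated form on all of $\cD$. Conversely,
for $F_\phi$ and $F_{a,c}$ the functions \eqref{Bpm} solve \eqref{law} throughout
the connected set $\{C>1\}$. By the Lemma they give exactly two classes of
solutions on each simply connected subdomain.

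\subsection{The surfaces}
Let $g$ be a holomorphic function and $\eta$ a holomorphic 1-form on a Riemann
surface, both without zeros. The Weierstrass formulae
\begin{equation}\label{W}
dw=\tfrac12\bigl(\eta/g-\overline{g\eta}\bigr),\qquad dz=\Re\eta
\end{equation}
define a minimal immersion of the universal cover, with line element
$\frac12(|g|+|g|^{-1})|\eta|$. Where $|g|\ne1$, the surface is locally a graph,
with
\begin{equation}\label{gauss}
u_w=\frac{g}{1-|g|^2},\qquad C=\tfrac12\bigl(|g|^2+|g|^{-2}\bigr).
\end{equation}
The data $(-1/\bar g,\bar\eta)$ on the conjugate Riemann surface give the same
immersion. Every minimal graph with $\nabla u\neq0$ has unique data with $|g|<1$.

Take these data for a graph belonging to $B_\pm$. By \eqref{gauss},
\[
|g|^2=e^{-M},\qquad g^2=e^{-M}SB_\pm,\qquad g^{-2}=e^{M}S\bar B_\pm .
\]
Put $\tau=2\,dg/\eta$. Inserting \eqref{W} into $dM=-d\log|g|^2$ and comparing
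coefficients of $\eta$ gives $\tau=M_\bw\,g^2-M_w$. Square this, and use
$M_w^2=\kappa-\nu$ and $S^2\bar\nu B_\pm=R\pm i\sqrt\Pi$:
\begin{align*}
\tau^2g^{-2}-\bar\kappa g^2-\kappa g^{-2}
&=-2|M_w|^2-\bar\nu g^2-\nu g^{-2}\\
&=-2|M_w|^2-2AR\pm2i\sqrt\Pi\;=\;-2k\pm2i\sqrt\Pi .
\end{align*}
Here $k$ is the constant computed in \S1.4. Thus the data satisfy
\begin{equation}\label{curve}
\eta=\frac{2\,dg}{\tau},\qquad \tau^2=\bar\kappa\,g^4+\beta_\pm g^2+\kappa,
\qquad \beta_\pm=-2k\pm2i\sqrt\Pi .
\end{equation}
Note that $\beta_-=\bar\beta_+\ne\beta_+$.

Let $\Gamma$ be the component of the affine curve \eqref{curve}, with constant
$\beta_+$ and with $g\neq0$, that carries the data of a piece of the graph for
$B_+$. Integrating \eqref{W} over $\Gamma$ extends this piece to an immersed
minimal surface $X$. The two paragraphs below show that $X$ is complete.

By analyticity, the second equation of \eqref{gauss} holds on all of $X$, with $C$
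the function of $w$ found in \S1.4. So both sheets $\{|g|<1\}$ and $\{|g|>1\}$ are
locally graphs of solutions for $F$. On the second sheet, the data
$(-1/\bar g,\bar\eta)$ satisfy \eqref{curve} with $\bar\beta_+$ in place of
$\beta_+$. Hence the first sheet belongs to $B_+$ and the second to $B_-$. Over
any compact path in $\{C>1\}$ the slope of $X$ is bounded, so by completeness the
path lifts to either sheet. Thus $X$ contains the whole of both multi-valued
graphs, up to vertical translation and reflection.

\subsubsection{The helicatenoids}
For $F_\phi$ one has $\kappa=0$ and $\beta_+=-4e^{-2i\phi}$. So
$\Gamma=\mathbb C\setminus\{0\}$ and $\eta=\pm ie^{i\phi}\,dg/g$, and the metric is
complete. These data give the helicoid when $\phi=0$, and they give its associate
at angle $\phi$ in general. This settles case (3).

\subsubsection{The doubly periodic surfaces}
For $F_{a,c}$ the curve is $4\tau^2=g^4+4\beta_+g^2+1$. The quartic has distinct
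roots, since $\beta_+$ is not real. So $\Gamma$ is a torus punctured at the two
simple zeros and two simple poles of $g$, and $\eta$ is a nowhere vanishing
holomorphic form on the closed torus. The line element has a simple pole at each
puncture, so it is complete.

At a zero of $g$ one has $\tau=\pm\frac12$. A small loop around it has
$\oint dw=\oint dg/(g\tau)=\pm4\pi i$ and $\oint dz=0$, so $(0,4\pi,0)$ is a period
of $X$. The periods of $\eta$ on the torus cannot all be imaginary, so $X$ also
has a period with vertical component $\ell\ne0$. Its horizontal component
preserves $C$, and so lies in $2\pi i\mathbb Z$. Hence $(0,0,2\ell)$ is a period.
This settles case (4), and Theorem~1 is proved. \qed

\subsection{A remark on the last family}
The discussion in \cite[\S1.3.2]{Br2} treats the two graphs as single-valued over
$\cD_{a,c}$ and the torus as rectangular. The list in the theorem does not depend
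on these two assertions, and neither of them holds.

The branch values of $g$ are $\pm q$ and $\pm q^{-1}$, where
$q^2+q^{-2}=-4\beta_+$. Their cross-ratio is $(2\beta_++1)/(2\beta_+-1)$. This is
not real, whereas it would be real for a rectangular torus. For this reason I do
not identify $X$ with one of the embedded surfaces of \cite{Ka}.

Next, suppose that $u$ were a single-valued solution on $\cD_{a,c}$. Since $B_\pm$
are $2\pi$-periodic in $y$, one would have $u(x,y+2\pi)=\pm u(x,y)+\text{const}$.
By \eqref{H},
\[
4H=a^2+c^2-1+2ac\cosh w .
\]
For large $x$, this winds once around $0$ as $y$ increases by $2\pi$, while the
numerator of \eqref{Bpm} stays in a half-plane. So $u_w$ changes sign, and
$u(x,y+2\pi)=-u(x,y)+\text{const}$. On the line $y=0$ the function $H$ is real, so
$B_\pm$ is not real and $u_x$ never vanishes. Since $|\nabla u|$ decays
exponentially in $|x|$, the integral of $du$ along this line is a finite number
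$\delta\ne0$, and along $y=2\pi$ it is $-\delta$. But the same decay gives
$u(x,2\pi)-u(x,0)\to0$ as $x\to\pm\infty$, so the two integrals are equal. This is
a contradiction. The graphs in case (4) must therefore be understood as
multi-valued, just as in case (3).

\section{Harmonic maps between spheres with constant energy density}
\setcounter{equation}{0}

\subsection{Local and global maps}
Wallach \cite{W} showed that local minimal isometric immersions between spheres
extend globally. Bryant proved the corresponding statement for harmonic maps of
constant energy density, for surfaces in \cite{Br1} and in all dimensions in
\cite[Theorem~3]{Br2}.

\begin{theorem}[Bryant]
Let $\Sigma$ be a connected open subset of the sphere $S^n$ of curvature $K>0$,
where $n\ge2$. If $f\colon\Sigma\to S^N$ is harmonic and $|df|^2=\lambda$ is
constant, then $\lambda=m(m+n-1)K$ for an integer $m\ge0$. Moreover, $f$ extends
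to a harmonic map $S^n\to S^N$ whose components are homogeneous harmonic
polynomials of degree $m$.
\end{theorem}

By analyticity, the same conclusion holds for any connected $n$-manifold of
constant curvature $K>0$, once its universal cover is developed into $S^n$.

The induction below follows Bryant's idea that constancy of the norm passes from
each order of derivative to the next. He applies it to traceless covariant
derivatives, which requires a calculus of pairings of harmonic polynomials.
Differentiating along rotation fields makes that calculus unnecessary. The
formula for the Laplacian in terms of these fields is standard, and I claim no
priority for its use in extension problems.

\subsection{An identity for the derivatives}
Take $K=1$, and let $\Delta$ be the nonnegative Laplacian. As a map into
$\R^{N+1}$, the harmonic map $f$ satisfies $|f|^2=1$ and $\Delta f=\lambda f$. In
particular it is real-analytic. Choose orthonormal coordinates $x^0,\dots,x^n$ on
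$\R^{n+1}$, and let $X_1,\dots,X_r$ be the fields $x^i\partial_j-x^j\partial_i$
with $i<j$. Each of them commutes with $\Delta$, and $\Delta=-\sum X_a^2$. Set
\[
e_k=\sum_{a_1,\dots,a_k}|X_{a_1}\cdots X_{a_k}f|^2 .
\]
Every function $X_{a_1}\cdots X_{a_k}f$ is an eigenfunction with eigenvalue
$\lambda$, so $\frac12\Delta e_k=\lambda e_k-e_{k+1}$. Since $e_0=1$, induction
gives
\[
e_k=\lambda^k\qquad\text{for all }k\ge0 .
\]

\subsection{The extension}
Fix $o\in\Sigma$, and choose the coordinates so that $o=(1,0,\dots,0)$. For
$v\in\mathbb C^n$ put $X_v=\sum_{j}v_j(x^0\partial_j-x^j\partial_0)$. The
Cauchy--Schwarz inequality gives $|X_v^kf|\le|v|^k\lambda^{k/2}$. Hence
\[
\Phi(v)=\sum_{k\ge0}\frac{(X_v^kf)(o)}{k!}
\]
is an entire function of $v$. For real $v$, the integral curve of $X_v$ through
$o$ is the geodesic $t\mapsto\exp_o(tv)$, so $\Phi$ is the Taylor series of
$f\circ\exp_o$. Now $\exp_o$ is an analytic diffeomorphism from the open ball of
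radius $\pi$ onto $S^n\setminus\{-o\}$. Therefore the germ of $f$ at $o$ extends
analytically to $S^n\setminus\{-o\}$.

Repeat this at a nearby point $o'\ne o$. The two extensions agree on an open set,
and hence on $S^n\setminus\{-o,-o'\}$, which is connected because $n\ge2$.
Together they define an analytic map on $S^n$. By analyticity it agrees with $f$
on $\Sigma$, has length one, and is an eigenfunction with eigenvalue $\lambda$.
The eigenvalues of $S^n$ are the numbers $m(m+n-1)$, and the eigenfunctions are
the restrictions of the homogeneous harmonic polynomials of degree $m$. This
proves Theorem~2. \qed

\end{document}
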